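\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ex}{\mathbb{E}_x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\oX}{\overline{X}}

\title{\textbf{A short solution of the Gapeev--K\"uhn game for spectrally positive L\'evy processes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baurdoux, Kyprianou and Pardo \cite{bkp} solved the stopping game of a perpetual convertible bond whose underlying log-price is a spectrally positive L\'evy process. They found four regimes for the discount rate and determined when the fit is smooth. Their proof verifies candidate value functions by stochastic calculus and by the general theory of optimal stopping. We give a shorter proof of the whole result. A comparison with the running supremum shows that the signs of two monotone functions determine a saddle point, in all four regimes at once. The value and the fit are then read off from a single formula.
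\end{abstract}

\section{Introduction.}

Let $X=(X_t,t\ge0)$ be a spectrally positive L\'evy process, so that all its jumps are upward and it is not a subordinator. Under $\p_x$ it starts from $x\in\R$, and $\p=\p_0$. Stopping times take values in $[0,\infty]$ and refer to the right-continuous, naturally enlarged filtration of $X$. The Laplace exponent $\psi(\theta)=\log\e[e^{-\theta X_1}]$ has the form
\begin{equation}\label{lk}
\psi(\theta)=\mu\theta+\frac{b^2}{2}\theta^2+\int_{(0,\infty)}\big(e^{-\theta z}-1+\theta z\ind_{\{z<1\}}\big)\Pi(\ud z),
\end{equation}
where $\Pi$ is the L\'evy measure. Fix $\alpha\ge0$ and $\beta,q,K>0$. As in \cite{bkp}, the standing hypothesis is

\medskip
(A): $\psi(-1)<q$.
\medskip

\noindent It implies that $\int_{[1,\infty)}e^z\Pi(\ud z)<\infty$, and that $\psi$ is convex and given by (\ref{lk}) on $[-1,\infty)$; see \cite[Theorem 25.17]{sato}.

The two pay-off processes are
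\[
L_t=e^{-qt+X_t}+\int_0^te^{-qs}(\alpha+\beta e^{X_s})\ud s,\qquad
U_t=L_t+e^{-qt}(K-e^{X_t})^+ .
\]
At $t=\infty$ only the integral is retained. The sup-player picks a stopping time $\tau$, the inf-player picks a stopping time $\sigma$, and the former receives on average
\[
M_x(\tau,\sigma)=\ex\big[L_\tau\ind_{\{\tau<\sigma\}}+U_\sigma\ind_{\{\sigma\le\tau\}}\big].
\]
A pair $(\tau^*,\sigma^*)$ is a \emph{saddle point} if, for every $x\in\R$,
\begin{equation}\label{nash}
M_x(\tau,\sigma^*)\le M_x(\tau^*,\sigma^*)\le M_x(\tau^*,\sigma)\qquad\text{for all }\tau,\sigma.
\end{equation}
The middle term is then the \emph{value} $V(x)$. Gapeev and K\"uhn \cite{gak} solved this game for a Brownian motion with exponential jumps. Baurdoux, Kyprianou and Pardo \cite{bkp} solved it in the present setting, and our aim is to simplify their proof.

Throughout we write
\[
k=\log K,\qquad \oX_t=\sup_{s\le t}X_s,\qquad \tau_y^+=\inf\{t\ge0:X_t>y\},
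\]
so that $\tau^+_{-\infty}=0$. If $x>k$, then $M_x(\tau,0)=M_x(0,\sigma)=e^x$ for all $\tau,\sigma$. Every strategy proposed below stops at once from such an $x$, so only $x\le k$ needs proof.

\section{Main results.}

We first recall the facts from fluctuation theory that will be used. Let $\Phi=\Phi(q)$ be the positive root of $\psi(\theta)=q$. As a function of $q>0$ it is continuous, strictly increasing and unbounded. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$. On $[0,\infty)$ it is continuous and increasing, with Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi$. Put $Z(x)=1+q\int_0^xW(y)\ud y$.

\begin{itemize}
\item[(F1)] (Wiener--Hopf factorization; \cite[Chapter 6 and (8.20)]{ky}.) Let $\eq$ be an independent exponential time of rate $q$. Then $\oX_{\eq}-X_{\eq}$ is independent of $\oX_{\eq}$ and is exponential with rate $\Phi$. Moreover
\[
q^{-1}\p(\oX_{\eq}\in\ud z)=\Phi^{-1}W(\ud z)-W(z)\ud z,\qquad z\ge0,
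\]
where the measure $W(\ud z)$ has mass $W(0)$ at the origin.
\item[(F2)] (\cite[Lemmas 3.1 and 3.2]{kkr}.) We have $W(0)=0$ if and only if $X$ has unbounded variation. If $b^2>0$, then $W(\epsilon)/\epsilon\to2/b^2$ as $\epsilon\downarrow0$.
\end{itemize}

The regimes are described by the following quantities. For $q>0$ set
\[
\delta=q-\psi(-1)-\beta,\qquad \kappa(q)=\frac{K\delta}{\Phi+1}-\frac{\alpha}{\Phi},
\]
and define
\[
q_0=\inf\{q>0:\kappa(q)\ge0\},\qquad q_1=\inf\{q>0:\kappa(q)\ge-Kb^2/2\}.
\]
Thus $q_1\le q_0$, with equality when $b^2=0$. Finally, let
\[
j(y)=\int_{(0,\infty)}(e^{y+z}-K)^+\,\Pi(\ud z),\qquad y\le k.
\]
The next four theorems are those of \cite{bkp}, with the same numbering. We write $V'(y-)$ and $V'(y+)$ for one-sided derivatives.

\begin{theorem}\label{t1}
If $q\le\alpha/K$, then $(\tau^*,\sigma^*)=(\tau_k^+,0)$ is a saddle point and $V(x)=e^x\vee K$.
\end{theorem}

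\begin{theorem}\label{t2}\mbox{}
\begin{enumerate}
\item[(i)] Let $\alpha>0$. On the interval $q>(\beta+\psi(-1))\vee0$, the function
\[
a^*=a^*(q)=\frac{\alpha(\Phi+1)}{\Phi\,\delta}
\]
decreases strictly from $\infty$ to $0$. It equals $K$ at $q_0$, and $q_0>\alpha/K$.
\item[(ii)] If $q\ge q_0$, then $(\tau^*,\sigma^*)=(\tau^+_{\log a^*},\tau_k^+)$ is a saddle point and
\[
V(x)=e^x+\frac{\alpha}{\Phi}\,g(\log a^*-x),\qquad
g(z)=\int_0^z\big((\Phi+1)e^{y-z}-\Phi\big)W(y)\ud y.
\]
For $\alpha=0$ this is to be read as $\tau^*=0$ and $V(x)=e^x$.
\item[(iii)] If $q\ge q_0$ and $\alpha>0$, then $V$ is continuous at $\log a^*$. It is differentiable there (smooth fit) exactly when $X$ has unbounded variation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}\mbox{}
\begin{enumerate}
\item[(i)] Let $b^2>0$. Then $\{q\in(0,q_0):Kb^2/2+\kappa(q)>0\}=(q_1,q_0)$. If $\alpha>0$, then $\alpha/K<q_1<q_0$.
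\item[(ii)] If $b^2>0$ and $q_1\le q\le q_0$, then $\tau^*=\sigma^*=\tau_k^+$ is a saddle point and
\[
V(x)=e^x-\kappa(q)W(k-x)-\int_x^k(\alpha-\delta e^y)W(y-x)\ud y.
\]
\item[(iii)] In the setting of (ii), $V'(k-)=K+2\kappa(q)/b^2$. Smooth fit at $k$, meaning that $V'(k-)$ is the left derivative of $e^x$ or of $e^x\vee K$, therefore holds exactly when $q=q_0$ or $q=q_1$.
\item[(iv)] If $b^2=0$ and $q<q_0$, then $(\tau_k^+,\tau_k^+)$ is not a saddle point.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
Let $\alpha/K<q<q_1$.
\begin{enumerate}
\item[(i)] Exactly one $c=c^*\in(-\infty,k)$ satisfies
\begin{equation}\label{cstar}
\frac q\Phi=\frac1K\Big(\frac\alpha\Phi+\frac{\beta e^c}{\Phi+1}\Big)
+\int_{(0,\infty)}\Big(\frac{e^z-e^{-\Phi z}}{\Phi+1}-\frac{1-e^{-\Phi z}}{\Phi}\Big)\Pi(\ud z+k-c).
\end{equation}
\item[(ii)] The pair $(\tau^*,\sigma^*)=(\tau_k^+,\tau^+_{c^*})$ is a saddle point. The value is $e^x\vee K$ for $x\ge c^*$, while for $x<c^*$
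\begin{equation}\label{v4}
V(x)=KZ(c^*-x)-\int_x^{c^*}\big(\alpha+\beta e^y+j(y)\big)W(y-x)\ud y.
\end{equation}
\item[(iii)] The function $V$ is continuous at $c^*$. It is differentiable there exactly when $X$ has unbounded variation.
\end{enumerate}
\end{theorem}

Since $\kappa(q)=(\alpha/\Phi)(K/a^*-1)$ when $\alpha>0$, our $q_0$ and $q_1$ are the critical rates of \cite{bkp}. The statements differ from those in the arXiv version of that paper in four respects.
\begin{itemize}
\item The hypothesis that $\Pi$ has no atoms in the bounded variation case is not needed.
\item The displayed definition of $q_0$ there is misprinted. We use the root of $a^*(q)=K$, as the proof there does.
\item The assertions marked ``$\alpha>0$'' need that hypothesis: for $\alpha=0$ the function $a^*$ vanishes, and $q_0=q_1=0$ is possible. Saddle points and values are obtained for all $\alpha\ge0$.
\item The formula for $V$ in Theorem 4 there contains a spurious factor; see the end of Section~\ref{s4}.
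\end{itemize}

Two ingredients of our proof come from earlier work. The first is to solve a stopping problem by representing its pay-off through a running supremum. This is the method of Bank and El Karoui \cite{bek} and Bank and F\"ollmer \cite{bf}. For L\'evy processes see Mordecki \cite{mor}, Boyarchenko and Levendorski\u{\i} \cite{bl}, and Sexton \cite{sex}, who treats monotone running costs. Lemma \ref{lsup}(ii) is a version of this argument with an upper barrier, and we prove it in full. The second is the reduction of a convertible bond game to one-player problems. It appears for diffusions in \cite{sps,ss,yyyl}, and the inf-player's problem is the auxiliary problem of \cite{bkp}. Aspirot, Mordecki and Sosa \cite{ams} use suprema and infima to verify solutions of Dynkin games. Their theorem requires strictly separated pay-offs, so it does not cover this game. The link between smooth fit and an atom of $\oX_{\eq}$ at zero is as in Alili and Kyprianou \cite{aky}.

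The simplification comes from applying the supremum comparison to \emph{both} players and joining the two bounds by one identity (Lemma \ref{lsad}). No candidate value function has to be differentiated or compared with the pay-offs. We therefore need no It\^o formula, change of measure or existence theorem for optimal stopping. Nor do we need the differentiability of $W$ on $(0,\infty)$, or separate arguments for bounded and unbounded variation.

Section \ref{smain} contains the argument common to all regimes. Sections \ref{s1}--\ref{s4} deduce the four theorems from it.

\section{Averaging and verification}\label{smain}

For a function $f$ on $(-\infty,k]$ and a stopping time $\rho\le\tau_k^+$, put
\[
J_f(x,\rho)=\ex\int_0^\rho e^{-qs}f(X_s)\ud s.
\]
The two functions of interest are
\[
\ell(y)=\alpha-\delta e^y,\qquad u(y)=\alpha-qK+\beta e^y+j(y).
\]
By dominated convergence, $u$ is finite and continuous on $(-\infty,k)$, with $u(-\infty)=\alpha-qK$. It is strictly increasing there. The value $u(k)$ may be infinite, which does no harm.

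\begin{lemma}\label{lpay}
For $x\le k$ and any stopping time $\rho\le\tau_k^+$,
\[
\ex[L_\rho]=e^x+J_\ell(x,\rho),\qquad \ex[U_\rho]=K+J_u(x,\rho),
\]
and both expectations are finite.
\end{lemma}

\begin{proof}
Let $p=q-\psi(-1)>0$. Then $p\,\ex\int_0^\infty e^{-qs+X_s}\ud s=e^x$ for every $x$. The strong Markov property gives
\[
\ex\big[e^{-q\rho+X_\rho};\rho<\infty\big]=p\,\ex\int_\rho^\infty e^{-qs+X_s}\ud s=e^x-p\,\ex\int_0^\rho e^{-qs+X_s}\ud s,
\]
and the first formula follows. Both expectations are finite because $0\le U-L\le K$.

We have $X\le k$ before $\tau_k^+$, so $X_\rho$ can exceed $k$ only through a jump at time $\rho$. Hence
\[
U_\rho=K+\int_0^\rho e^{-qs}(\alpha-qK+\beta e^{X_s})\ud s+\sum_{0<s\le\rho,\ X_s\ne X_{s-}}e^{-qs}(e^{X_s}-K)^+ .
\]
By the compensation formula \cite[Theorem 4.4]{ky}, the sum has mean $J_j(x,\rho)$.
\end{proof}

Motivated by (F1), define the exponential average
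\begin{equation}\label{hat}
\hat f(y)=\int_0^\infty\Phi e^{-\Phi z}f(y-z)\ud z=\Phi e^{-\Phi y}\int_{-\infty}^ye^{\Phi z}f(z)\ud z,\qquad y\le k.
\end{equation}
With $\varphi(z)=(\Phi e^z+e^{-\Phi z})/(\Phi+1)-1$ we have $\int_0^\infty\Phi e^{-\Phi w}(e^{z-w}-1)^+\ud w=\varphi(z^+)$. Tonelli's theorem then gives
\begin{align}
\hat\ell(y)&=\alpha-\frac{\Phi\delta}{\Phi+1}e^y,\label{lhat}\\
\hat u(y)&=\alpha-qK+\frac{\Phi\beta}{\Phi+1}e^y+K\int_{(0,\infty)}\varphi\big((z+y-k)^+\big)\Pi(\ud z).\label{uhat}
\end{align}
The next lemma uses only $\psi(-1)<\infty$, and so holds for every $q>0$.

\begin{lemma}\label{lsign}\mbox{}
\begin{enumerate}
\item[(i)] The function $\hat u$ is finite, continuous and strictly increasing on $(-\infty,k]$, and $\hat u(-\infty)=\alpha-qK$.
\item[(ii)] We have $\hat\ell(k)=-\Phi\kappa(q)$ and $\hat u(k)=-\Phi\big(\kappa(q)+Kb^2/2\big)$. These numbers have the same signs as $q_0-q$ and $q_1-q$ respectively.
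\item[(iii)] If $q\le q_0$, then $\hat\ell\ge0$ on $(-\infty,k]$. If $q\ge q_1$, then $\hat u\le0$ on $(-\infty,k]$. If $\alpha>0$, then $q_1>\alpha/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
When (\ref{lk}) is used to evaluate $\Phi\psi(-1)+\psi(\Phi)$, the linear terms cancel and leave
\[
\frac{\Phi\psi(-1)+q}{\Phi+1}=\frac{\Phi b^2}{2}+\int_{(0,\infty)}\varphi(z)\Pi(\ud z).
\]
Substituting in (\ref{uhat}) gives $\hat u(k)=\hat\ell(k)-K\Phi b^2/2$, while $\hat\ell(k)=-\Phi\kappa(q)$ is (\ref{lhat}). In particular $\hat u(k)<\infty$. Part (i) now follows from (\ref{hat}) and the properties of $u$.

Next,
\[
\kappa(q)=K\,\frac{\psi(\Phi)-\psi(-1)}{\Phi+1}-\frac{K\beta}{\Phi+1}-\frac\alpha\Phi .
\]
The first fraction is a chord slope of the convex function $\psi$. Hence $\kappa$ is continuous and strictly increasing in $q$. It is eventually positive, since $\Phi\kappa(q)=K\delta\Phi/(\Phi+1)-\alpha\to\infty$. This proves the statement about signs.

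The first two claims of (iii) follow from (ii), because $\hat u$ is increasing and $\hat\ell$ is monotone with $\hat\ell(-\infty)=\alpha\ge0$. For the third, take $q=\alpha/K$. Then $\hat u(k)>\hat u(-\infty)=0$, so $q<q_1$.
\end{proof}

The following lemma solves the problem of each player separately. We write $h^-=(-h)\vee0$.

\begin{lemma}\label{lsup}
Let $f$ be $\ell$, $u$ or $-u$, and let $r\le k$.
\begin{enumerate}
\item[(i)] For $x\le r$,
\begin{align}
J_f(x,\tau_r^+)&=\ex\int_0^{\tau_r^+}e^{-qs}\hat f(\oX_s)\ud s\label{rep}\\
&=\frac{\hat f(r)}{\Phi}W(r-x)-\int_x^rf(z)W(z-x)\ud z.\label{scale}
\end{align}
\item[(ii)] Let $f$ be $\ell$ or $-u$. Suppose that $y\in[-\infty,r]$ is such that $\hat f\ge0$ on $(-\infty,y]$ and $\hat f\le0$ on $(y,r]$. Then
\[
J_f(x,\rho)\le J_f(x,\tau_y^+)\qquad\text{for all $x$ and all stopping times }\rho\le\tau_r^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
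(i) The average (\ref{hat}) of $|f|$ is bounded on $(-\infty,k]$, so the integrals below converge absolutely. For $s\ne\tau_r^+$, the conditions $s<\tau_r^+$ and $\oX_s\le r$ are equivalent. By (F1),
\[
qJ_f(x,\tau_r^+)=\ex\big[f(X_{\eq});\oX_{\eq}\le r\big]=\ex\big[\hat f(\oX_{\eq});\oX_{\eq}\le r\big],
\]
which is (\ref{rep}). Inserting the law of $\oX_{\eq}$ gives
\[
J_f(x,\tau_r^+)=\int_{[0,r-x]}\hat f(x+z)\big(\Phi^{-1}W(\ud z)-W(z)\ud z\big).
\]
By (\ref{hat}), $\hat f$ is absolutely continuous and $\hat f'=\Phi(f-\hat f)$ almost everywhere. Integration by parts now yields (\ref{scale}), which is the familiar resolvent formula \cite[Corollary 8.8]{ky}.

(ii) We may assume $x\le r$, since otherwise $\rho=\tau_y^+=0$. The function $\hat f^-$ is non-decreasing. Indeed $-\hat u$ is decreasing, and $\hat\ell$ is either non-increasing ($\delta\ge0$) or positive ($\delta<0$). Apply the strong Markov property at $\rho$, on the event $\{\rho<\tau_r^+\}$, together with (\ref{rep}). This gives the first line of
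\begin{align*}
J_f(x,\tau_r^+)-J_f(x,\rho)&=\ex\int_\rho^{\tau_r^+}e^{-qs}\hat f\Big(\sup_{\rho\le t\le s}X_t\Big)\ud s\\
&\ge-\ex\int_0^{\tau_r^+}e^{-qs}\hat f^-(\oX_s)\ud s\\
&=\ex\int_{\tau_y^+}^{\tau_r^+}e^{-qs}\hat f(\oX_s)\ud s
=J_f(x,\tau_r^+)-J_f(x,\tau_y^+).
\end{align*}
The inequality holds because $\hat f(v)\ge-\hat f^-(v)\ge-\hat f^-(w)$ whenever $v\le w$. The last line uses the sign hypothesis, and then (\ref{rep}) at the levels $r$ and $y$. (At a level below $x$, both sides of (\ref{rep}) are zero.)
\end{proof}

We now join the two one-player problems.

\begin{lemma}[Saddle point]\label{lsad}
Let $a,c\in[-\infty,k]$ satisfy $a\vee c=k$. Suppose that
\begin{align*}
\hat\ell\ge0\ \text{ on }(-\infty,a],&\qquad \hat\ell\le0\ \text{ on }(a,k],\\
\hat u\le0\ \text{ on }(-\infty,c],&\qquad \hat u\ge0\ \text{ on }(c,k].
\end{align*}
Then $(\tau_a^+,\tau_c^+)$ is a saddle point. For $x\le k$,
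\[
V(x)=e^x+J_\ell(x,\tau_a^+)\quad\text{if }c=k,\qquad V(x)=K+J_u(x,\tau_c^+)\quad\text{if }a=k.
\]
\end{lemma}

\begin{proof}
Let $x\le k$, $m=a\wedge c$ and $D=U-L\ge0$. The random pay-off of the game can be written in two ways:
\[
L_{\tau\wedge\sigma}+D_\sigma\ind_{\{\sigma\le\tau\}}=U_{\tau\wedge\sigma}-D_\tau\ind_{\{\tau<\sigma\}}.
\]
Use Lemma \ref{lpay} together with Lemma \ref{lsup}(ii), first for $(f,y,r)=(\ell,m,c)$ and then for $(f,y,r)=(-u,m,a)$. (The case $r=-\infty$ is trivial.) For all $\tau$ and $\sigma$ we obtain
\begin{align*}
M_x(\tau,\tau_c^+)&\le\ex\big[L_{\tau\wedge\tau_c^+}+D_{\tau_c^+}\big]\le\ex\big[L_{\tau_m^+}+D_{\tau_c^+}\big],\\
M_x(\tau_a^+,\sigma)&\ge\ex\big[U_{\tau_a^+\wedge\sigma}-D_{\tau_a^+}\big]\ge\ex\big[U_{\tau_m^+}-D_{\tau_a^+}\big].
\end{align*}
Now $D_{\tau_k^+}=0$, and the pair $(a,c)$ is $(m,k)$ or $(k,m)$. Therefore
\[
D_{\tau_a^+}+D_{\tau_c^+}=D_{\tau_m^+},
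\]
which says that the two right-hand sides are equal. Taking $\tau=\tau_a^+$ and $\sigma=\tau_c^+$ identifies their common value as $M_x(\tau_a^+,\tau_c^+)$, and (\ref{nash}) follows. This value is $\ex[L_{\tau_a^+}]$ if $c=k$, and $\ex[U_{\tau_c^+}]$ if $a=k$. Lemma \ref{lpay} completes the proof.
\end{proof}

All statements about fit will come from (\ref{scale}). If $f$ is finite and left-continuous at $r$, then the right-continuity of $W$ at zero gives
\begin{equation}\label{fit}
J_f(r-\epsilon,\tau_r^+)=\frac{\hat f(r)}{\Phi}W(\epsilon)-\epsilon f(r)W(0)+o(\epsilon),\qquad\epsilon\downarrow0.
\end{equation}

\section{Proof of Theorem \ref{t1}}\label{s1}

Here $\alpha>0$, so $q\le\alpha/K<q_1\le q_0$. Lemma \ref{lsign} gives $\hat\ell\ge0$ and $\hat u>\alpha-qK\ge0$ on $(-\infty,k]$. Apply Lemma \ref{lsad} with $a=k$ and $c=-\infty$.\hfill$\square$

\section{Proof of Theorem \ref{t2}}\label{s2}

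(i) On the stated interval, $a^*$ is the product of the positive, strictly decreasing functions $\alpha(1+1/\Phi)$ and $1/\delta$. It tends to $0$ as $q\to\infty$. If $\beta+\psi(-1)\ge0$, then $\delta\to0$ at the left end of the interval. Otherwise the left end is $0$ and $\psi(-1)<0$. In that case convexity gives $q=\psi(\Phi)\ge|\psi(-1)|\Phi$, so $\Phi\to0$. Either way $a^*\to\infty$. By Lemma \ref{lsign}, $q_0\ge q_1>\alpha/K$ and $\kappa(q_0)=0$. The last equation forces $\delta>0$ at $q_0$ and $a^*(q_0)=K$.

(ii) Since $q\ge q_0\ge q_1$, we have $\hat u\le0$ on $(-\infty,k]$, and we take $c=k$ in Lemma \ref{lsad}. If $\alpha=0$, then $\hat\ell(k)\le0$ and (\ref{lhat}) give $\hat\ell\le0$ throughout, so we take $a=-\infty$. If $\alpha>0$, then $\hat\ell(y)=\alpha(1-e^y/a^*)$ with $a^*\le K$, so we take $a=\log a^*$. In this case
\[
\hat\ell(a)=0,\qquad \ell(y)=-\frac{\alpha}{\Phi}\big((\Phi+1)e^{y-a}-\Phi\big).
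\]
Thus (\ref{scale}) reads $J_\ell(x,\tau_a^+)=(\alpha/\Phi)\,g(a-x)$ for $x\le a$. For $x>a$ both sides vanish.

(iii) We have $V(x)=e^x$ for $x\ge a$, so $V'(a+)=a^*$. Since $\ell(a)=-\alpha/\Phi$, the expansion (\ref{fit}) shows that $V$ is continuous at $a$ and that
\[
V'(a-)=a^*-\frac{\alpha}{\Phi}W(0).
\]
The claim follows from (F2).\hfill$\square$

\section{Proof of Theorem \ref{t3}}\label{s3}

(i) The description of the set, and the inequality $q_1>\alpha/K$, are contained in Lemma \ref{lsign}. If $\alpha>0$, then $\kappa(q_1)=-Kb^2/2<0=\kappa(q_0)$, so $q_1<q_0$.

(ii) Lemma \ref{lsign}(iii) gives $\hat u\le0\le\hat\ell$ on $(-\infty,k]$. Apply Lemma \ref{lsad} with $a=c=k$. The formula for $V$ is (\ref{scale}) with $f=\ell$ and $\hat\ell(k)=-\Phi\kappa(q)$. Writing out $\delta$ and $\kappa(q)$ gives the longer expression in \cite{bkp}.

(iii) By (\ref{fit}) and (F2),
\[
V(k-\epsilon)=Ke^{-\epsilon}-\frac{2\kappa(q)}{b^2}\,\epsilon+o(\epsilon).
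\]
Hence $V'(k-)=K+2\kappa(q)/b^2$. By Lemma \ref{lsign}(ii), this equals $K$ exactly when $q=q_0$, and it equals $0$ exactly when $q=q_1$.

(iv) Here $q<q_0=q_1$, so $\hat u(k)>0$. Take any $x<k$ with $\hat u(x)>0$. Under $\p_x$ we have $\tau_k^+>0$, and $\hat u(\oX_s)\ge\hat u(x)$ for $s<\tau_k^+$. Lemma \ref{lpay} and (\ref{rep}) give
\[
M_x(\tau_k^+,\tau_k^+)=K+\ex\int_0^{\tau_k^+}e^{-qs}\hat u(\oX_s)\ud s>K=M_x(\tau_k^+,0),
\]
which violates (\ref{nash}).\hfill$\square$

\section{Proof of Theorem \ref{t4}}\label{s4}

(i) By Lemma \ref{lsign}, $\hat u$ increases strictly and continuously from $\alpha-qK<0$ to $\hat u(k)>0$. It therefore has a unique zero $c^*<k$. The integrand in (\ref{cstar}) is $\varphi(z)/\Phi$, so dividing (\ref{uhat}) by $K\Phi$ shows that (\ref{cstar}) is the equation $\hat u(c)=0$.

(ii) Since $q<q_1\le q_0$, we have $\hat\ell\ge0$ on $(-\infty,k]$. Apply Lemma \ref{lsad} with $a=k$ and $c=c^*$. For $x>c^*$ the inf-player stops at once, and $V(x)=e^x\vee K$. For $x\le c^*$, (\ref{scale}) gives
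\begin{equation}\label{last}
V(x)=K+\frac{\hat u(c^*)}{\Phi}W(c^*-x)-\int_x^{c^*}u(y)W(y-x)\ud y.
\end{equation}
The middle term is zero, so $V(c^*)=K$. Separating the constant $-qK$ from $u$ gives (\ref{v4}).

(iii) Clearly $V'(c^*+)=0$. By (\ref{fit}), $V$ is continuous at $c^*$ and
\[
V'(c^*-)=u(c^*)W(0).
\]
Since $u$ is strictly increasing, $u(c^*)>\hat u(c^*)=0$. The claim follows from (F2).\hfill$\square$

\bigskip

To compare with \cite{bkp}, keep the middle term of (\ref{last}) and expand it by (\ref{hat}). This yields
\begin{align*}
V(x)={}&K\Big(Z(c^*-x)-\frac q\Phi W(c^*-x)\Big)\\
&+\int_{-\infty}^{c^*}\big(\alpha+\beta e^y+j(y)\big)\Big(e^{-\Phi(c^*-y)}W(c^*-x)-W(y-x)\Big)\ud y.
\end{align*}
The arXiv version of \cite{bkp} has the same expression, except that the part involving $j$ is multiplied by $e^{\Phi(x-c^*)}$. In the derivation given there, this factor should cancel against a factor $e^{\Phi(c^*-x)}$ produced by the change of measure.

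\end{document}
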